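\documentclass[a4paper,12pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=420pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\Case}[1]{\medskip\noindent\textbf{Case~#1.}\par\nobreak\noindent}

\title{Clustered 4-Paintability of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the 4-painting game every vertex of a graph starts with four tokens.
Round after round, Lister marks some uncolored vertices, each of which pays a token, and Painter gives a new color to some of the marked vertices.
A vertex must be colored no later than the round in which it pays its last token.
We show that on every graph embedded in the torus or the Klein bottle, Painter can win while keeping each monochromatic component a path with at most three vertices.
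The same holds in Euler genus $g$ when the edge-width is $\Omega(\log g)$, and every minimal graph on which Painter cannot do so has $O(g)$ vertices.
The number of tokens and the logarithmic bound are optimal.
The only possible improvement of the component size is from three to two.
This remains open; we obtain it on the torus and the Klein bottle for graphs of maximum average degree less than $28/5$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple.
We write $N(v)$ for the neighborhood of a vertex $v$, $G[X]$ for the subgraph induced by a set $X$, and $\mad(G)$ for the largest average degree of a subgraph of $G$.
Surfaces are closed and connected.
The torus and the Klein bottle have Euler genus $2$.
The \emph{edge-width} of an embedded graph is the length of its shortest non-contractible cycle, or infinity if it has none.

A vertex coloring is \emph{$d$-defective} if no vertex has more than $d$ neighbors of its own color.
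It has \emph{clustering $c$} if no monochromatic component has more than $c$ vertices.
Defect $1$ is the same as clustering $2$.
Defective colorings of embedded graphs go back to Cowen, Cowen and Woodall~\cite{CCW}.
Cowen, Goddard and Jesurum~\cite{CGJ} proved that toroidal graphs are 1-defective 5-colorable and asked whether four colors suffice.
The question is still open~\cite{KMSS}.
Three colors do not give bounded clustering even in the plane~\cite{ADOV,KMRV}.

In list coloring, each vertex takes its color from its own list.
Planar graphs need not be 4-choosable~\cite{Voigt}, but Cushing and Kierstead~\cite{CK} showed that they are 1-defective 4-choosable.
Toroidal graphs are 1-defective 5-choosable~\cite{DO}.
More generally, Hendrey and Wood~\cite{HW} proved that $\mad(G)<4k/3$ implies 1-defective $k$-choosability.
Esperet and Ochem~\cite{EO} colored graphs of Euler genus $g$ from lists of size five so that all but $O(g)$ vertices lie in monochromatic components of order at most three.
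Dvo\v{r}\'ak and Norin~\cite{DN} proved that lists of size four give clustering bounded in terms of the surface.

The on-line form of list coloring is due to Schauz~\cite{Schauz} and Zhu~\cite{Zhu}.
In the \emph{$k$-painting game} on $G$, every vertex starts with $k$ tokens.
In a round, Lister marks a nonempty set $M$ of uncolored vertices and takes a token from each of them.
Painter then gives a new color to a subset $X$ of $M$.
Painter loses if a round ends with an uncolored vertex that has no tokens, and wins once all vertices are colored.
The graph is \emph{$d$-defective $k$-paintable} if Painter can win using only sets $X$ such that $G[X]$ has maximum degree at most $d$.

We call a set $X$ \emph{admissible} if every component of $G[X]$ is a path with at most three vertices.
We say that $G$ is \emph{$(4,P_3)$-paintable} if Painter can win the 4-painting game using only admissible sets.
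Lister may follow a list assignment, one color at a time.
Hence a $(4,P_3)$-paintable graph is 4-choosable with clustering $3$ and defect $2$.

Gutowski, Han, Krawczyk and Zhu~\cite{GHKZ} proved that planar graphs are 3-defective 3-paintable and that the defect cannot be lowered.
Grytczuk and Zhu~\cite{GZ} settled the one case that was left, by showing that planar graphs are 1-defective 4-paintable.
Recently, Xu and Zhu~\cite{XZ} decomposed every planar graph into a 3-degenerate graph and disjoint paths with at most three vertices.
Each of the last two results implies that planar graphs are $(4,P_3)$-paintable, and both proofs are inductions along the outer face.
For other surfaces, Han and Zhu~\cite{HZ} proved that graphs of sufficiently large edge-width are 2-defective 4-paintable.

In this paper we prove that four tokens and clustering three suffice on every surface, apart from finitely many obstructions.
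Section~\ref{sec:painter} gives a strategy for Painter that yields the following three theorems.

\begin{theorem}\label{thm:torus}
Every graph embedded in the torus or in the Klein bottle is $(4,P_3)$-paintable.
\end{theorem}

\begin{theorem}\label{thm:width}
There is an absolute constant $C'$ such that every graph embedded with edge-width at least $C'\log g$ in a surface of Euler genus $g\geq3$ is $(4,P_3)$-paintable.
\end{theorem}

\begin{theorem}\label{thm:core}
There is an absolute constant $C$ with the following property.
Every graph $G$ embedded in a surface of Euler genus $g$ has a set $K$ of at most $C\max\{g-2,0\}$ vertices such that any play on $G[K]$ extends on-line to the 4-painting game on $G$.
In the extension, every vertex outside $K$ is colored in time, and its monochromatic component is a path with at most three vertices that avoids $K$.

In particular, a minimal graph of Euler genus $g$ that is not $(4,P_3)$-paintable has at most $C(g-2)$ vertices.
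\end{theorem}

Theorem~\ref{thm:width} strengthens the theorem of Han and Zhu.
Its order of growth is optimal.
Indeed, the standard random construction gives graphs with $O(n)$ edges, girth $\Omega(\log n)$ and chromatic number greater than $8$.
They have Euler genus $O(n)$, and they cannot be partitioned into four admissible sets.

Theorem~\ref{thm:core} lowers the list size in the theorem of Esperet and Ochem from five to the optimal four, and makes it on-line.
It implies the theorem of Dvo\v{r}\'ak and Norin on surfaces: color each vertex of $K$ when it is first marked.
It is also a four-color counterpart of Thomassen's theorem that each surface carries only finitely many 6-critical graphs~\cite{Thomassen}.
For proper 4-colorings the corresponding statement fails on every surface other than the sphere (see~\cite{PT}).

The natural goal is clustering two, and we fall one short of it.
In particular, we do not answer the question of Cowen, Goddard and Jesurum.
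In Section~\ref{sec:one} we prove the following partial result, in which $28/5$ replaces the bound $16/3$ of Hendrey and Wood for general graphs.

\begin{theorem}\label{thm:one}
Every graph $G$ embedded in the torus or in the Klein bottle with $\mad(G)<28/5$ is 1-defective 4-paintable.
\end{theorem}

\section{Painter's strategy}\label{sec:painter}

Let $Z$ be a nonempty set of vertices of a graph $G$.
The \emph{$Z$-game} describes Painter's task on $Z$ when the rest of the graph is colored by someone else.
In each round, Lister marks a set $M$ of uncolored vertices of $Z$ and \emph{announces} a set $O$ of vertices outside $Z$.
No vertex is announced twice during the game.
Painter colors an admissible subset of $M$ that has no neighbor in $O$.
A marked vertex that stays uncolored \emph{fails} in this round.
The set $Z$ is \emph{reducible} in $G$ if Painter has a strategy under which no vertex fails more than three times.
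Reducible sets play the role that islands play in~\cite{DN,EO}.

\begin{lemma}\label{lem:main}
There is an absolute constant $C$ with the following property.
Let $G$ be embedded in a surface of Euler genus $g$, and let $V(G)$ be partitioned into sets $R\neq\emptyset$ and $S$.
If no subset of $R$ is reducible in $G$, then
\[
|R|\leq C\,(|S|+g-2).
\]
\end{lemma}

We first derive the three theorems from this lemma.

\begin{proof}[Proof of Theorems~\ref{thm:torus} and~\ref{thm:core}]
Choose a set $Z_1$ reducible in $G$, then a set $Z_2$ reducible in $G-Z_1$, and so on, for as long as possible.
Let $Z_\ell$ be the last set chosen, and let $K$ be the set of remaining vertices.
Lemma~\ref{lem:main}, applied to $G[K]$ with $S=\emptyset$, shows that $K$ is empty or $|K|\leq C(g-2)$.

In each round, once the move on $K$ is known, Painter plays on $Z_\ell,\ldots,Z_1$ in this order.
In the $Z_i$-game, the announced vertices are those already colored in the current round.
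No monochromatic edge joins two different parts, and no vertex outside $K$ fails four times.
This proves Theorem~\ref{thm:core}.
For $g\leq2$ the set $K$ is empty, which gives Theorem~\ref{thm:torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We use the ball-growing argument of Postle and Thomas~\cite{PT}.
Suppose that the set $K$ above is nonempty, and let $w$ be a positive integer not exceeding the edge-width.
Let $B_i$ be the ball of radius $i$ around a fixed vertex in $G[K]$.

If $2i+3<w$, then all fundamental cycles of a breadth-first search tree of $G[B_{i+1}]$ are contractible.
Hence all cycles of $G[B_{i+1}]$ are contractible, and this graph is planar (see~\cite{MT}).
No subset of $B_i$ is reducible in it, since it contains all edges of $G[K]$ incident with $B_i$.
Lemma~\ref{lem:main} for the sphere gives $|B_i|\leq C|B_{i+1}\setminus B_i|$.
Therefore
\[
(1+1/C)^{\lfloor w/2\rfloor-1}\leq |K|\leq Cg,
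\]
and $w=O(\log g)$.
So $K$ is empty when $C'$ is large enough.
\end{proof}

The proof of Lemma~\ref{lem:main} uses a weighted form of the potential argument of Lov\'asz~\cite{Lovasz}.
If no set is reducible, there are vertex weights for which this argument breaks down at every vertex.
By Euler's formula this is only just possible.
Almost everywhere the graph must then look like one of two periodic triangulations, and both of them contain reducible sets.

Fix a number $a$ with $1/3<a\leq1/2$.
Let $t$ assign a positive weight $t_v$ to every vertex $v$.
For an edge $uv$ with $t_u\geq t_v$, we call $u$ its \emph{heavy} end, $v$ its \emph{light} end, and $t_u/t_v$ its \emph{ratio}.
Ties may be broken arbitrarily.
Put
\[
c(uv)=\min\bigl\{t_v,\ \max\{a\,t_u,\ (1-a)\,t_v\}\bigr\}.
\]
The \emph{share} of an edge $xy$ at its end $x$ is $s_x(y)=c(xy)/t_x$.
It is a continuous nondecreasing function of $t_y/t_x$ with values in $(0,1]$, and it equals $1$ when $t_y/t_x\geq1/a$.
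The \emph{load} of a vertex $v$ is
\[
\sigma(v)=\sum_{u\in N(v)}s_v(u).
\]

\begin{lemma}\label{lem:weights}
A nonempty set $Z$ is reducible if, for some weights, every $v\in Z$ satisfies
\[
|N(v)\setminus Z|+\sum_{u\in N(v)\cap Z}s_v(u)<4.
\]
\end{lemma}

\begin{proof}
In a given round, let $M'$ be the set of marked vertices with no announced neighbor.
Painter colors a smallest set $X\subseteq M'$ among those that maximize
\[
\sum_{x\in X}t_x-\sum_{xy\in E(G[X])}c(xy).
\]
Removing a vertex from $X$ decreases this quantity, and adding one does not increase it.
Thus
\begin{equation}\label{eq:local}
\sum_{x\in N(v)\cap X}s_v(x)\quad
\begin{cases}
<1&\text{for }v\in X,\\
\geq1&\text{for }v\in M'\setminus X.
\end{cases}
\end{equation}

By the first line, both shares of an edge of $G[X]$ are less than $1$.
So the edge has share at least $a$ at its heavy end and at least $1-a\geq a$ at its light end.
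As $3a>1$, the graph $G[X]$ has maximum degree at most $2$.
As $(1-a)+a=1$, the light end of each of its edges has degree $1$.
Hence $X$ is admissible.

Each neighbor of $v$ is colored or announced at most once.
So $v$ fails at most $|N(v)\setminus Z|$ times because of an announced neighbor.
By the second line of~\eqref{eq:local}, it fails at most $\sum_{u\in N(v)\cap Z}s_v(u)$ other times.
\end{proof}

\begin{lemma}\label{lem:stationary}
If no subset of $R\subseteq V(G)$ is reducible, then there are weights such that $\sigma(v)\geq4$ for every $v\in R$.
\end{lemma}

\begin{proof}
Let $n=|V(G)|$ and $T=3^{n+1}$, and fix $\eta>0$.
Consider the weights $t\colon V(G)\to[1,T]$ such that $t_v=T$ for $v\notin R$, and every $v\in R$ has $t_v=T$ or $\sigma(v)\leq4-\eta$.
They form a compact set, which contains the constant function $T$.
Choose a member with the smallest sum of weights.

Suppose that some vertex has weight $1$.
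Then for some $j\in\{1,\ldots,n\}$, no weight lies in $[3^j,3^{j+1})$.
Let $Z$ be the set of vertices of weight less than $3^j$.
It is a nonempty subset of $R$, and all its vertices have load at most $4-\eta$.
An edge leaving $Z$ has ratio greater than $3$, so it has share $1$ at its end in $Z$.
By Lemma~\ref{lem:weights}, $Z$ is reducible, a contradiction.

Thus all weights exceed $1$.
If some $v\in R$ had $\sigma(v)<4-\eta$, we could decrease $t_v$ slightly, since this increases no load other than $\sigma(v)$.
Hence $\sigma(v)\geq4-\eta$ for all $v\in R$.
Let $\eta$ tend to $0$ and take a convergent subsequence in $[1,T]^{V(G)}$.
\end{proof}

For the rest of this section, let $a=5/13$ and $\delta=1/200$.
The \emph{cost} of an edge is the sum of its two shares.
It is a function $f(r)$ of the ratio $r$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & 1\leq r\leq\frac85 & \frac85\leq r\leq\frac{13}5 & r\geq\frac{13}5\\ \hline
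\text{share at the light end} & \frac8{13} & \frac{5r}{13} & 1\\
\text{share at the heavy end} & \frac8{13r} & \frac5{13} & \frac1r
\end{array}
\]
An edge is \emph{level} if both its shares lie in $(\frac8{13}-\delta,\frac8{13}]$.
It is \emph{steep} if its shares lie in $(1-\delta,1]$ and $(\frac5{13}-\delta,\frac5{13}]$.
The ratio of an edge is the quotient of its shares.
So a level edge has ratio less than $1.01$, and a steep edge has ratio between $2.5$ and $2.7$.

The \emph{cost} of a triangle is the sum of the costs of its edges.
A triangle is \emph{tight} if its cost exceeds $4-\delta$.

\begin{lemma}\label{lem:triangle}
Every triangle has cost at most $4$.
A tight triangle has one level edge and two steep edges.
The ends of its level edge are either both heavier or both lighter than the third vertex.
\end{lemma}

\begin{proof}
The three ratios have the form $x$, $y$, $xy$ with $1\leq x\leq y$.
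We have $f\leq\frac{18}{13}$ everywhere, and $f\leq\frac{16}{13}$ outside the interval $J=(\frac{11}5,\frac{13}3)$.
If at most one ratio lies in $J$, the cost is at most $\frac{50}{13}<4-\delta$.
If $x,y\in J$, then $xy>\frac{121}{25}$, and the cost is less than $\frac{36}{13}+1+\frac{25}{121}<4-\delta$.

In the remaining case $y,xy\in J$, so $x<\frac{65}{33}<2$.
The cost is at most $\frac{16}{13}+\frac{18}{13}+\frac{18}{13}=4$.
If the triangle is tight, then $f(x)>\frac{16}{13}-\delta$ and $f(y),f(xy)>\frac{18}{13}-\delta$.
Since $f\leq\frac{15}{13}$ on $[\frac85,2]$, we get $x<\frac85$.
The table now shows that the edge of ratio $x$ is level and the other two edges are steep.
The last assertion follows from the bounds on their ratios.
\end{proof}

One of the two periodic triangulations is the triangular lattice.
The next lemma provides reducible sets in it.

\begin{lemma}\label{lem:layers}
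Let a nonempty set $Z$ be partitioned into $B$ and $I$.
Let $B$ be linearly ordered and divided into \emph{hard} and \emph{soft} vertices.
Let $H$ be a matching in $G[B]$ in which every edge has a hard end.
Suppose that:
\begin{itemize}
\item every vertex of $B$ has at most three neighbors that lie outside $Z$ or precede it in $B$, not counting its partner in $H$;
\item every soft vertex has exactly two neighbors in $I$, and they are adjacent;
\item every $v\in I$ has all its neighbors in $Z$ and satisfies $2h+s+i\leq7$, where $h$, $s$ and $i$ count its hard neighbors, its soft neighbors and its neighbors in $I$.
\end{itemize}
Then $Z$ is reducible.
\end{lemma}

\begin{proof}
In each round Painter first goes through the marked vertices of $B$ in order.
A vertex is colored unless one of the at most three neighbors from the first condition is announced or colored in this round.
So it fails at most three times.
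Every edge between two vertices of $B$ colored in this round belongs to $H$.

For $v\in I$, let $h'(v)$ and $s'(v)$ count its hard and soft neighbors colored in this round.
Painter now colors a smallest set $X\subseteq M\cap I$ among those that maximize
\[
\sum_{v\in X}\bigl(2-2h'(v)-s'(v)\bigr)-|E(G[X])|.
\]
As in~\eqref{eq:local}, the number $2h'(v)+s'(v)+|N(v)\cap X|$ is at most $1$ for $v\in X$, and at least $2$ for every vertex of $I$ that fails.
Its sum over all rounds is at most $7$, so $v$ fails at most three times.

Consider the graph induced by all vertices colored in this round.
A vertex of $X$ has at most one neighbor in it, and this neighbor is not hard.
Hence hard vertices also have degree at most $1$.
A soft vertex does not have both its neighbors from $I$ in this graph, because they would have degree at least $2$.
So it is adjacent to at most one hard vertex and at most one vertex of $X$, and to nothing else.
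Thus the colored set is admissible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take the weights given by Lemma~\ref{lem:stationary}.
Shares are at most $1$, so the vertices of $R$ have degree at least $4$.
Let $G$ have $n$ vertices and $m$ edges.
Call a face \emph{triangular} if it is an open disc bounded by a triangle, and let $\tau$ be the number of such faces.

Every other face that is a disc has length at least $4$.
So at most $(2m+\tau)/4$ faces are discs.
The remaining faces have nonpositive Euler characteristic, and Euler's formula gives
\begin{equation}\label{eq:euler}
2m-\tau\leq4(n+g-2).
\end{equation}

Each edge has two sides.
Call a side \emph{loose} if it does not lie on a tight triangular face, and let $\beta$ be the number of loose sides.
Let $\tau'$ be the number of triangular faces that are not tight, and let $m'=2m-3\tau$.
Then $\beta=3\tau'+m'$.
Counting half of the cost of each edge on each of its sides, we get from Lemma~\ref{lem:triangle} that
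\[
\sum_{v\in V(G)}\sigma(v)\leq\frac12\Bigl(4\tau-\delta\tau'+\frac{18}{13}m'\Bigr)
\leq2\tau+m'-\frac\delta6\beta.
\]
Since $2\tau+m'=2m-\tau$, inequality~\eqref{eq:euler} yields
\begin{equation}\label{eq:budget}
\sum_{v\in R}\bigl(\sigma(v)-4\bigr)+\sum_{v\in S}\sigma(v)+\frac\delta6\beta\ \leq\ \Lambda,
\qquad\text{where }\Lambda=4(|S|+g-2).
\end{equation}
All terms on the left are nonnegative.

A vertex $v$ is \emph{regular} if $v\in R$, $\sigma(v)<4+\delta$, and no edge at $v$ has a loose side.
All other vertices are \emph{irregular}.
An edge with no loose side is level or steep, so both its shares exceed $\frac5{13}-\delta>\frac13$.
It follows that regular vertices have degree at most $10$.

By~\eqref{eq:budget}, we have $\beta\leq6\Lambda/\delta$, and $R$ contains at most $2\beta+\Lambda/\delta$ irregular vertices.
So the sum of the loads of all irregular vertices is $O(\Lambda)$.
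The sum of their degrees is at most three times the sum of their loads, plus $2\beta$.
This is again $O(\Lambda)$, and all implied constants are absolute.

We show that every regular vertex is within distance $8$ of an irregular vertex.
This completes the proof, since the degree bounds then leave room for only $O(\Lambda)$ regular vertices.

\medskip

First we describe the neighborhood of a regular vertex $v$.
Its neighbors form a cycle around it.
A neighbor is \emph{level} if it is joined to $v$ by a level edge.
Otherwise it is \emph{upper} or \emph{lower}, according to whether it is heavier or lighter than $v$.
Let $v$ have $u$ upper, $p$ level and $q$ lower neighbors.
Then
\[
4\leq\sigma(v)\leq u+\tfrac8{13}p+\tfrac5{13}q<\sigma(v)+10\delta<4+11\delta<4+\tfrac1{13}.
\]
Hence $13u+8p+5q=52$, so $p\equiv q\pmod{13}$.
As $p,q\leq10$, we conclude that
\[
p=q\qquad\text{and}\qquad u+p=4.
\]

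By Lemma~\ref{lem:triangle}, two level neighbors of $v$ are never consecutive around $v$.
Neither are an upper and a lower neighbor.
So the level neighbors cut the cycle into nonempty arcs, each consisting of upper neighbors only or of lower neighbors only.
This excludes $p=1$.
It also shows that no regular vertex has three consecutive lower neighbors.

If $p=3$, then the unique upper neighbor $x$ of $v$ lies between two level neighbors $w$ and $w'$.
Then $w,v,w'$ are three consecutive lower neighbors of $x$, so $x$ is irregular.

Three types remain.
We write $\mathsf U$, $\mathsf L$ and $\mathsf D$ for upper, level and lower neighbors, in cyclic order:
\[
\text{a \emph{pit}: }\mathsf{UUUU},\qquad
\text{a \emph{slope}: }\mathsf{LUULDD},\qquad
\text{a \emph{peak}: }\mathsf{LDLDLDLD}.
\]

Suppose now, for a contradiction, that all vertices within distance $8$ of a vertex $v_0$ are regular.
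Then every vertex within distance $7$ of $v_0$ is a pit, a slope or a peak.
All vertices considered below are of this kind, and in particular they belong to $R$.

The \emph{apexes} of an edge are the third vertices of the two faces that contain it.
A level edge at a slope has one upper and one lower apex, while a level edge at a peak has two lower apexes.
So level edges join slopes to slopes and peaks to peaks.

Next, let $xv$ be a steep edge with heavy end $x$.
If $x$ is a peak, then both apexes are level neighbors of $x$.
So $v$ has three consecutive upper neighbors and is a pit.
Conversely, if $v$ is a pit, then both apexes are level neighbors of $x$, and $x$ is a peak.
All other steep edges join two slopes.

Therefore either all vertices within distance $7$ of $v_0$ are slopes, or none of them is.
In each case we find a reducible set.

\Case{1. There are no slopes}
Let $q_0$ be a peak equal or adjacent to $v_0$, and let $q_1$ be a level neighbor of $q_0$.
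The neighbors of a pit are peaks and form a 4-cycle of level edges, which we call its \emph{square}.
Define the following sets:
\begin{itemize}
\item $F_0$ consists of the pits adjacent to $q_0$ or $q_1$;
\item $Q$ consists of the peaks in the squares of the pits in $F_0$;
\item $F$ consists of all pits with a neighbor in $Q$;
\item $P\subseteq Q$ consists of the level neighbors of $q_0$ and of $q_1$, other than $q_0$ and $q_1$.
\end{itemize}
Every pit in $F_0$ has at least two neighbors in $P$.

Let each pit in $F_0$ divide one unit equally among its neighbors in $P$.
Let each pit in $F\setminus F_0$ divide one unit equally among its neighbors in $Q$.
The vertices $q_0$ and $q_1$ receive nothing.
We claim that every $q\in Q$ receives at most $2$ from the four pits around it.

Let $z\in F_0$ be one of these pits.
The two pits next to $z$ around $q$ have squares that share an edge with the square of $z$.
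So each of them has at least two neighbors in $Q$, and gives $q$ at most $\frac12$.
If $q\notin P$, then $z$ gives nothing and the fourth pit gives at most $1$.
If $q\in P$, then two consecutive pits around $q$ are in $F_0$, and so each of the four pits gives at most $\frac12$.
This proves the claim.

By Hall's theorem, each $z\in F$ can be assigned a neighbor $h(z)\in Q\setminus\{q_0,q_1\}$ so that no peak is used more than twice.
Let $H$ consist of the edge $q_0q_1$ and the edges $zh(z)$ for $z\in F$.
Its components are paths with at most three vertices.

The union of the squares of the pits in $F_0$ is connected.
It stays connected without the edge $q_0q_1$, which lies on a square.
Hence we can order $Q$ with $q_0$ last, so that every other vertex has a later level neighbor joined to it by an edge not in $H$.
Place the vertices of $F$ after those of $Q$.
If we ignore the edges of $H$, every vertex of $Z=Q\cup F$ has at most three neighbors that lie outside $Z$ or precede it.

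Painter goes through the marked vertices in this order.
A vertex is colored unless one of these at most three neighbors is announced or colored in the same round.
No vertex fails four times, and all monochromatic edges belong to $H$.
So $Z$ is reducible, a contradiction.

\Case{2. All vertices within distance $7$ of $v_0$ are slopes}
A path or a cycle is \emph{level} if all its edges are level.
Every slope has exactly two level neighbors.
If $xyz$ is a level path, then the lower apexes of $xy$ and $yz$ are the two lower neighbors of $y$, and they are joined by a level edge.
Moreover, a slope is the lower apex of only one level edge, namely the edge between its two upper neighbors.

It follows that the lower apexes of the edges of a level path form a level path with one vertex fewer.
Those of a level cycle form a level cycle of the same length.
The same holds for upper apexes.

\Case{2.1. A vertex within distance $2$ of $v_0$ lies on a level cycle of length at most $5$}
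Let $C_1$ be this cycle.
Take lower apexes three times to get level cycles $C_2$, $C_3$, $C_4$.
All four cycles lie within distance $7$ of $v_0$.
Every vertex of $C_i$ is more than $2.5/1.01^2>2$ times as heavy as every vertex of $C_{i+1}$.
So the cycles are disjoint.
The upper neighbors of $C_1$ and the lower neighbors of $C_4$ lie outside their union.

Let $B=V(C_1)\cup V(C_4)$ and $I=V(C_2)\cup V(C_3)$.
Order each of $C_1$ and $C_4$ along the cycle, declare its first vertex hard, and put the edge between its first and last vertices in $H$.
All other vertices of $B$ are soft.

A vertex of $B$ has two neighbors outside $B\cup I$, and at most one earlier neighbor other than its partner.
It has two neighbors in $I$, and they are adjacent.
A vertex of $I$ has four neighbors in $I$ and two in $B$, at most one of which is hard.
By Lemma~\ref{lem:layers}, the set $B\cup I$ is reducible, a contradiction.

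\Case{2.2. There is no such cycle}
Then $v_0$ is the middle vertex of a level path with five vertices.
Take upper apexes twice and lower apexes twice.
We obtain five level paths, with $3$, $4$, $5$, $4$ and $3$ vertices, all within distance $2$ of $v_0$.
We call them \emph{rows}.
By the assumption of this case, each row is an induced path.

The weights within a row differ by a factor less than $1.05$.
So every vertex of a row is more than $2.5/1.05>2.3$ times as heavy as every vertex of the next row.
Hence the rows are disjoint, and there is no edge between rows that are not consecutive.
The edges between two consecutive rows are steep.
Each vertex of the shorter row has just two such edges, which lead to the ends of the edge of which it is an apex.

Thus the rows induce the hexagon of radius two in the triangular lattice.
It consists of the center $v_0$, an inner cycle $z_1\ldots z_6$, and an outer cycle $x_1y_1x_2y_2\ldots x_6y_6$.
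Here $x_i$ is adjacent to $z_i$, and $y_i$ is adjacent to $z_i$ and $z_{i+1}$, with indices modulo $6$.

Let $I=\{v_0,z_1,\ldots,z_6\}$.
Let the vertices $x_i$ be hard and come first, let the vertices $y_i$ be soft, and let $H$ consist of the edges $y_ix_{i+1}$.
Each $x_i$ has three neighbors outside the hexagon.
Each $y_i$ has two, and its only earlier neighbor other than its partner is $x_i$.
Each $z_i$ has one hard neighbor, two soft neighbors and three neighbors in $I$.
The vertex $v_0$ has six neighbors, all in $I$.
By Lemma~\ref{lem:layers}, the hexagon is reducible.
This is the final contradiction.
\end{proof}

\section{Defect one}\label{sec:one}

In this section we take $a=1/2$, and call a set admissible only if it induces a graph of maximum degree at most $1$.
Lemma~\ref{lem:weights} remains true: both shares of every edge of $G[X]$ are now at least $1/2$, so~\eqref{eq:local} allows at most one such edge at each vertex.
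Lemma~\ref{lem:stationary} follows as before.
The cost of an edge of ratio $r$ is now
\[
f(r)=\begin{cases}(1+r)/2&\text{for }1\leq r\leq2,\\ 1+1/r&\text{for }r\geq2.\end{cases}
\]
In particular, it is at most $3/2$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We first check that every triangle has cost at most $17/4$.
Let its ratios be $x\leq y$ and $z=xy$.
\begin{itemize}
\item If $z\geq4$, the cost is at most $\frac32+\frac32+\frac54=\frac{17}4$.
\item If $z<4$ and $y\geq2$, then $x<2$, and the cost is at most $3+\frac12(x+\frac1x)\leq\frac{17}4$.
\item If $2\leq z<4$ and $y<2$, then $x+y\leq2+\frac z2$, and the cost is at most $3+\frac z4+\frac1z\leq\frac{17}4$.
\item If $z<2$, then $x+y\leq1+z$, and the cost is at most $2+z<4$.
\end{itemize}

Let $G$ be a counterexample with the smallest number of vertices.
It has no reducible set, so Lemma~\ref{lem:stationary} gives weights for which all loads are at least $4$.
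With $n$, $m$ and $\tau$ as in the previous section,
\[
4n\leq\sum_{v\in V(G)}\sigma(v)\leq\frac12\Bigl(\frac{17}4\tau+\frac32(2m-3\tau)\Bigr)=\frac32m-\frac18\tau.
\]
By~\eqref{eq:euler} with $g=2$, we have $\tau\geq2m-4n$.
Hence $10m\geq28n$, and $G$ has average degree at least $28/5$, a contradiction.
\end{proof}

Lemma~\ref{lem:weights} alone cannot reach all toroidal graphs with defect one.
Take the barycentric subdivision of a 6-regular triangulation of the torus.
Give the weights $t_v=1$, $2$ and $4$ to its vertices of degrees $4$, $6$ and $12$.
With $a=1/2$, their loads are $4$, $9/2$ and $9/2$.
For any other weights $t'$ and any nonempty set $Z$, consider a vertex $v\in Z$ that minimizes $t'_v/t_v$.
By monotonicity of the shares, $v$ violates the hypothesis of Lemma~\ref{lem:weights}.
So a proof of Theorems~\ref{thm:torus}--\ref{thm:core} with clustering two would need a further idea.

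\end{document}
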